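\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem*{propnonumber}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\vX}{\mathfrak{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Id}{\mathrm{Id}}

\title{Quotients of singular foliations:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Taking the quotient of a singular foliation along a submersion induces a morphism of holonomy groupoids. The main theorem of Garmendia--Zambon \cite{GZ} asserts that this morphism is canonical, open and surjective. We give a short proof that it is canonical and open, and that its image generates the target groupoid. The surjectivity assertion is false in the stated generality, as a regular foliation of a planar strip shows. We prove surjectivity for proper submersions, for quotients by group actions and for pullback foliations. In these cases the morphism is even a fibration.
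\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The holonomy groupoid of a foliation records how points of a leaf can be joined, together with the effect this has on nearby leaves. Androulidakis and Skandalis \cite{AS} defined it for every \emph{singular foliation}, by gluing manifolds called bisubmersions. The result is a topological groupoid $\Ho(\cF)$ which is usually not smooth, so maps between holonomy groupoids have to be built by hand.

Garmendia and Zambon \cite{GZ} studied such maps for quotients. They consider a surjective submersion $\pi\colon P\to M$ with connected fibers and a singular foliation $\cF$ on $P$ with
\begin{equation}\label{eq:bracket}
[\Gamma_c(\ker d\pi),\cF]\subset \Gamma_c(\ker d\pi)+\cF .
\end{equation}
The quotient foliation $\cF_M$ on $M$ is then defined by the equation
\begin{equation}\label{eq:quot}
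\pi^{-1}(\cF_M)=\cF+\Gamma_c(\ker d\pi).
\end{equation}
Their main theorem \cite[Thm.~1.25]{GZ} states that there is a canonical, open, surjective morphism of topological groupoids $\Ho(\cF)\to\Ho(\cF_M)$ covering $\pi$.

That theorem cannot be proved as stated, because \emph{its surjectivity assertion is false}. In this note we give a short proof of all its other assertions, and we supply correct forms of the surjectivity.

\paragraph{Statement of results}
Our proof uses only eq.~\eqref{eq:quot}, and does not need the fibers to be connected (see Thm.~\ref{thm:main}):

\begin{thmnonumber}
There is a canonical open morphism of topological groupoids
$$\Xi\colon\Ho(\cF)\to\Ho(\cF_M)$$
covering $\pi$, and its image generates $\Ho(\cF_M)$. The map $(\Xi,\bs)\colon\Ho(\cF)\to\Ho(\cF_M)\times_M P$ is open as well.
\end{thmnonumber}

\noindent The openness of $(\Xi,\bs)$ is obtained in \cite[\S4]{GZ} only for pullback foliations and, under an extra assumption, for group actions. Here it comes from the same formula as the openness of $\Xi$.

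Concerning surjectivity, Ex.~\ref{ex:strip} and Prop.~\ref{prop:fib} give the following.

\begin{propnonumber}
\begin{itemize}
\item[i)] Under the hypotheses of \cite[Thm.~1.25]{GZ}, it can happen that no morphism $\Ho(\cF)\to\Ho(\cF_M)$ covering $\pi$ is surjective.
\item[ii)] Under the same hypotheses, $\Xi$ is surjective and a fibration if $\pi$ is proper, if $\pi$ is the quotient map of a group action preserving $\cF$, or if $\cF=\pi^{-1}(\cF_M)$.
\end{itemize}
\end{propnonumber}

\noindent The last two cases are the settings of the Lie 2-group and fibration results of \cite{GZ}, so surjectivity does hold there.

The construction of $\Xi$ in \cite[App.~A]{GZ} turns bisubmersions for $\cF$ into bisubmersions for $\cF_M$, by composing their source and target maps with $\pi$. One must then verify the bisubmersion axioms for these triples and for their iterated compositions, and compare the resulting atlas with a path holonomy atlas. We avoid both tasks. With suitable generators, the usual bisubmersions of $\cF$ and $\cF_M$ are related by submersions of the form
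$$(\text{linear surjection})\times\pi\colon\ \RR^n\times P\to\RR^k\times M .$$
These descend to the holonomy groupoids simply because submersions have local sections. The only input is the basic construction of \cite{AS}.

The use of projectable generators and of the map $\Id\times\pi$ is taken from \cite[App.~A.2]{GZ}. What we add is a choice of generators that is minimal on $P$ and on $M$ at once, and the descent argument. A version of $\Xi$ for singular subalgebroids is due to Zambon \cite[Prop.~D.4]{Z}, and two foliations on one manifold are treated by Debord--Skandalis \cite[\S4.2.2]{DS}. Garmendia--Villatoro \cite{GV} obtain functoriality results by another route, after reconstructing the holonomy groupoid from a diffeological space of paths.

\paragraph{Conventions}
We write $\bs$, $\bt$ and $\circ$ for source, target and multiplication. A product $\xi_1\circ\xi_2$ is defined when $\bs(\xi_1)=\bt(\xi_2)$. Fiber products $(\,\cdot\,)\times_M P$ are taken with respect to $\bs$ and $\pi$. Numbered references to \cite{GZ} follow the arXiv version.

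\section{Quotients of foliations and the induced morphism}

In \S\ref{subsec:back} we collect everything that the proof uses. The main theorem is stated in \S\ref{subsec:main}, and the counterexample to surjectivity is in \S\ref{subsec:strip}.

\subsection{Background on bisubmersions and holonomy}\label{subsec:back}

The definitions and facts below are from \cite[\S\S1--3]{AS}; see also the summary in \cite[\S1.1]{GZ}.

\subsubsection*{Singular foliations}

A \textbf{singular foliation} on $P$ is an involutive, locally finitely generated $C^\infty(P)$-submodule $\cF\subset\vX_c(P)$. Its \textbf{fiber} at $p$ is the finite dimensional vector space $\cF_p=\cF/I_p\cF$, where $I_p$ is the ideal of functions vanishing at $p$. A cut-off function shows that the class of $X\in\cF$ in $\cF_p$ depends only on the germ of $X$ at $p$. If $X_1,\dots,X_n\in\cF$ induce a basis of $\cF_p$, then every element of $\cF$ agrees near $p$ with a $C^\infty(P)$-linear combination of them \cite[Prop.~1.5]{AS}.

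Given a submersion $\pi\colon P\to M$ and a singular foliation $\cF_M$ on $M$, the \textbf{pullback} $\pi^{-1}(\cF_M)$ consists of those $X\in\vX_c(P)$ for which $d\pi(X)$ is a finite sum of terms $f\cdot(Y\circ\pi)$, with $f\in C_c^\infty(P)$ and $Y\in\cF_M$.

\subsubsection*{Holonomy groupoids}

A \textbf{bisubmersion} for $\cF$ is a manifold $U$ with submersions $\bt,\bs\colon U\to P$ such that
$$\bs^{-1}(\cF)=\bt^{-1}(\cF)=\Gamma_c(\ker d\bs)+\Gamma_c(\ker d\bt).$$
Its inverse is obtained by exchanging $\bs$ and $\bt$. The composition of two bisubmersions is $U_1\circ U_2=\{(u_1,u_2):\bs(u_1)=\bt(u_2)\}$, with target $\bt(u_1)$ and source $\bs(u_2)$.

Suppose $X_1,\dots,X_n\in\cF$ induce a basis of $\cF_p$. For every sufficiently small open ball $B\subset\RR^n$ centered at $0$ and open neighborhood $W$ of $p$, the formulas
$$\bs(\lambda,q)=q,\qquad \bt(\lambda,q)=\exp\Big(\sum_i\lambda_iX_i\Big)(q)$$
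make $B\times W$ a bisubmersion \cite[Prop.~2.10]{AS}. It is called a \textbf{path holonomy bisubmersion}.

A \textbf{local morphism} from $U$ to $U'$ is a smooth map from an open subset of $U$ to $U'$ which preserves $\bs$ and $\bt$. Points $u\in U$ and $u'\in U'$ are \textbf{equivalent} if some local morphism sends $u$ to $u'$. This is an equivalence relation \cite[Cor.~2.11]{AS}.

We call a bisubmersion a \textbf{chart} if it is adapted to the path holonomy atlas. This means that each of its points is equivalent to a point in a finite composition of path holonomy bisubmersions and their inverses. Compositions of charts are charts.

\begin{defi}
The \textbf{holonomy groupoid} $\Ho(\cF)$ is the set of equivalence classes of points of charts, with the finest topology for which all the maps $Q_U\colon U\to\Ho(\cF)$, $u\mapsto[u]$, are continuous.
\end{defi}

It is a source connected topological groupoid over $P$ whose orbits are the leaves. Its source and target maps are induced by those of the charts, and its product is $[u_1]\circ[u_2]=[(u_1,u_2)]$. In a path holonomy bisubmersion, $[(0,q)]$ is the unit $1_q$.

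The next two facts are standard (see \cite[Lemma~3.1]{GZME} and \cite{Mac}). We include their proofs.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[i)] The map $Q_U$ is open for every chart $U$.
\item[ii)] If $N$ is a neighborhood of the units of $\Ho(\cF)$, every arrow is a finite product of elements of $N$.
\end{itemize}
\end{lem}

\begin{proof}
i) Let $O\subset U$ be open, and let $u'$ be a point of a chart $U'$ with $[u']\in Q_U(O)$. Some local morphism $\nu$ from $U'$ to $U$ sends $u'$ into $O$. Then $\nu^{-1}(O)$ is a neighborhood of $u'$ contained in $Q_{U'}^{-1}(Q_U(O))$.

ii) We may assume that $N$ is open and $N=N^{-1}$. The finite products of elements of $N$ then form a subgroupoid $K$. The cosets $K\circ\xi$ partition each source fiber. They are open in it, because right translations are homeomorphisms between source fibers. By connectedness, each source fiber is the coset of its unit.
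\end{proof}

\subsection{The main theorem}\label{subsec:main}

Let $\pi\colon P\to M$ be a surjective submersion, and let $\cF$ and $\cF_M$ be singular foliations on $P$ and $M$.

\begin{defi}
A \textbf{$\pi$-morphism} is a smooth map $\mu\colon U\to V$, from a chart of $\cF$ to a chart of $\cF_M$, such that $\bs\circ\mu=\pi\circ\bs$ and $\bt\circ\mu=\pi\circ\bt$.
\end{defi}

The proof of the following theorem is in Appendix \ref{app} and relies only on \S\ref{subsec:back}.

\begin{thm}\label{thm:main}
Assume that $\pi^{-1}(\cF_M)=\cF+\Gamma_c(\ker d\pi)$.
\begin{itemize}
\item[i)] There is a unique map $\Xi\colon\Ho(\cF)\to\Ho(\cF_M)$ such that
\begin{equation}\label{eq:Xi}
\Xi([u])=[\mu(u)]
\end{equation}
for every $\pi$-morphism $\mu\colon U\to V$ and every $u\in U$. It is a morphism of topological groupoids covering $\pi$.
\item[ii)] Both $\Xi$ and $\Xi_{\bs}:=(\Xi,\bs)\colon\Ho(\cF)\to\Ho(\cF_M)\times_M P$ are open maps.
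\item[iii)] Every arrow of $\Ho(\cF_M)$ is a finite product of arrows in the image of $\Xi$. Hence $\Xi$ is surjective if and only if its image is closed under multiplication.
\end{itemize}
\end{thm}

\begin{rem}
The setting of \cite[Thm.~1.25]{GZ} is a special case, since there our assumption is the definition of $\cF_M$. (The existence of $\cF_M$, given \eqref{eq:bracket} and connected fibers, is \cite[Lemma~3.2]{AZ}.)

Eq.~\eqref{eq:Xi} involves no choices, so $\Xi$ is canonical. It is also the same map as in \cite{GZ}. There the image of $[u]$ is the class of $u$ in the chart $(U,\pi\circ\bt,\pi\circ\bs)$, and the identity of $U$ is a $\pi$-morphism to that chart.
\end{rem}

\subsection{The morphism $\Xi$ is not always surjective}\label{subsec:strip}

\begin{ex}\label{ex:strip}
Take
$$P=\{(x,y)\in\RR^2:|x-y|<1\},\qquad M=\RR,\qquad \pi(x,y)=x,\qquad \cF=C_c^\infty(P)\,\partial_x .$$
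The map $\pi$ is a surjective submersion whose fibers are intervals. We have $\cF+\Gamma_c(\ker d\pi)=\vX_c(P)$, so \eqref{eq:bracket} holds and $\cF_M=\vX_c(\RR)$. Thus all the hypotheses of \cite[Thm.~1.25]{GZ} are satisfied.

The leaves of $\cF$ are the horizontal open segments of length $2$ that make up $P$. Therefore
$$|\pi(\bt(\xi))-\pi(\bs(\xi))|<2\qquad\text{for all }\xi\in\Ho(\cF).$$
On the other hand, $\cF_M$ has a single leaf, so $\Ho(\cF_M)$ (the pair groupoid of $\RR$) has an arrow from $0$ to $2$. This arrow is not in the image of any morphism $\Ho(\cF)\to\Ho(\cF_M)$ covering $\pi$.
\end{ex}

\begin{rem}
The gap in \cite{GZ} is in the last paragraph of the proof of Prop.~A.2, which infers that the image of $\Xi$ is closed under multiplication from the fact that $\Xi$ is a morphism. When $\pi$ is not injective, composable arrows need not have composable preimages. In Ex.~\ref{ex:strip} the arrow from $0$ to $1$ lifts to the leaf $y=\frac12$, and the arrow from $1$ to $2$ lifts to the leaf $y=\frac32$, but their product has no lift.

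The example equally contradicts the surjectivity claimed in \cite[Prop.~A.2]{GZ}, which is presented there as a special case of \cite[Prop.~D.4]{Z}. We are not aware of an earlier correction.
\end{rem}

\section{Surjectivity and groupoid fibrations}

In this section we give conditions under which $\Xi$ is surjective. We keep the set-up of Thm.~\ref{thm:main}.

\subsection{A criterion for fibrations}

Following Buss--Meyer \cite[Def.~2.1]{BM}, $\Xi$ is a \textbf{fibration} if $\Xi_{\bs}$ is open and surjective. By Thm.~\ref{thm:main} ii), only the surjectivity of $\Xi_{\bs}$ is in question.

Call $\zeta\in\Ho(\cF_M)$ \textbf{liftable} if for every $p\in\pi^{-1}(\bs(\zeta))$ there is $\xi\in\Ho(\cF)$ with $\bs(\xi)=p$ and $\Xi(\xi)=\zeta$. Units are liftable, and $\Xi$ is a fibration exactly when all arrows are.

\begin{lem}\label{lem:lift}
The morphism $\Xi$ is a fibration if and only if the liftable arrows form a neighborhood of the units. In that case $\Xi$ is surjective.
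\end{lem}

\begin{proof}
A product $\zeta_1\circ\zeta_2$ of liftable arrows is liftable: lift $\zeta_2$ at the given point, then lift $\zeta_1$ at the target of that lift. The equivalence now follows from Lemma \ref{lem:basic} ii). Since $\pi$ is surjective, liftable arrows lie in the image of $\Xi$.
\end{proof}

\subsection{Fibrations from proper maps, group actions and pullbacks}

\begin{prop}\label{prop:fib}
The morphism $\Xi$ is surjective and a fibration in each of the following cases:
\begin{itemize}
\item[i)] $\pi$ is proper;
\item[ii)] the diffeomorphisms $g$ of $P$ with $\pi\circ g=\pi$ and $g_*\cF=\cF$ act transitively on every fiber of $\pi$;
\item[iii)] $\pi$ has connected fibers and $\Gamma_c(\ker d\pi)\subset\cF$.
\end{itemize}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:lift}.

i) The complement of the image of $\Xi_{\bs}$ is closed, by Thm.~\ref{thm:main} ii). Its projection to $\Ho(\cF_M)$ is the set of arrows that are not liftable. The projection $\Ho(\cF_M)\times_MP\to\Ho(\cF_M)$ is a closed map, being a base change of the proper map $\pi$. So the liftable arrows form an open set, which contains the units.

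ii) The image of $\Xi$ is an open neighborhood of the units, so it is enough to show that each $\zeta$ in it is liftable. By Step 1 in Appendix \ref{app:proof}, $\zeta=[\mu(u)]$ for some $\pi$-morphism $\mu\colon U\to V$ and some $u\in U$. Given $p\in\pi^{-1}(\bs(\zeta))$, choose $g$ as in the statement with $g(\bs(u))=p$. As in \cite[\S3.1]{GZ}, consider $gU:=(U,g\circ\bt,g\circ\bs)$. It is a chart, because $g$ is an automorphism of $(P,\cF)$. Since $\pi\circ g=\pi$, the same map $\mu$ is a $\pi$-morphism $gU\to V$. The class of $u\in gU$ has source $p$, and by \eqref{eq:Xi} it is mapped to $\zeta$.

iii) Here $\cF=\pi^{-1}(\cF_M)$, so every diffeomorphism $g$ with $\pi\circ g=\pi$ preserves $\cF$. The group generated by the flows of elements of $\Gamma_c(\ker d\pi)$ has open orbits in each fiber, hence acts transitively on it. So ii) applies.
\end{proof}

\begin{rem}
Case ii) includes quotients by free and proper Lie group actions preserving $\cF$. In particular, the technical assumption in \cite[Prop.~4.11]{GZ} can be dropped. The conditions above are not necessary for surjectivity: in \cite[Ex.~4.7]{GZ} the morphism $\Xi$ is surjective without being a fibration.
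\end{rem}

\appendix
\section{Appendix}\label{app}

Throughout we assume the set-up of Thm.~\ref{thm:main}.

\subsection{A lemma about bases}

\begin{lem}\label{lem:basis}
Let $p\in P$ and $x=\pi(p)$, and let $Y_1,\dots,Y_k\in\cF_M$ induce a basis of $(\cF_M)_x$. Then there are $X_1,\dots,X_n\in\cF$, with $n\ge k$, which induce a basis of $\cF_p$ and satisfy near $p$
\begin{equation}\label{eq:related}
d\pi(X_i)=Y_i\circ\pi\quad(i\le k),\qquad d\pi(X_i)=0\quad(i>k).
\end{equation}
\end{lem}

\begin{proof}
Lift $Y_i$ to $P$ and multiply by a compactly supported function equal to $1$ near $p$. The result lies in $\pi^{-1}(\cF_M)=\cF+\Gamma_c(\ker d\pi)$. Subtracting a vertical vector field, we get $X_i\in\cF$ satisfying \eqref{eq:related}, for $i\le k$.

Any $X\in\cF$ lies in $\pi^{-1}(\cF_M)$, so near $p$ we can write
\begin{equation}\label{eq:coeff}
d\pi(X)=\sum_{i\le k}f_i\cdot(Y_i\circ\pi),\qquad f_i\in C^\infty(P).
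\end{equation}
Then $X-\sum_{i\le k}f_iX_i$ belongs to $\cF$ and is vertical near $p$. Hence $\cF_p$ is spanned by the classes of $X_1,\dots,X_k$ and of the elements of $\cF$ that are vertical near $p$.

It remains to see that the classes of $X_1,\dots,X_k$ are independent, for then we can complete them to a basis from this spanning set. Suppose $X=\sum_{i\le k}c_iX_i\in I_p\cF$ with $c_i\in\RR$. By $C^\infty(P)$-linearity of $d\pi$, the $f_i$ in \eqref{eq:coeff} can be chosen to vanish at $p$. Composing \eqref{eq:coeff} with a local section $\sigma$ of $\pi$ through $p$ gives $\sum c_iY_i=\sum(f_i\circ\sigma)Y_i$ near $x$. So $\sum c_iY_i$ has class zero in $(\cF_M)_x$, and all $c_i$ vanish.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}\label{app:proof}

Call a $\pi$-morphism $\mu\colon U\to V$ \textbf{standard} if $U$ and $V$ can be identified with open subsets of $\RR^n\times P$ and $\RR^k\times M$ so that the source maps are the second projections and
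$$\mu=L\times\pi\qquad\text{for a linear surjection }L\colon\RR^n\to\RR^k .$$
Such a $\mu$ is a submersion. Note also that for any two $\pi$-morphisms $\mu_j\colon U_j\to V_j$, the map $\mu_1\times\mu_2$ restricts to a $\pi$-morphism $U_1\circ U_2\to V_1\circ V_2$.

\begin{proof}[Proof of Thm.~\ref{thm:main}]\leavevmode

\noindent{\bf Step 1:} \emph{Every arrow of $\Ho(\cF)$ is represented in the domain of a standard $\pi$-morphism.}

Fix $p\in P$ and take $X_i$, $Y_i$ as in Lemma \ref{lem:basis}. Let $U$ and $V$ be path holonomy bisubmersions for these two bases, and let $L$ be the projection to the first $k$ coordinates. Shrink $U$ so that $(L\times\pi)(U)\subset V$ and \eqref{eq:related} holds on $\bt(U)$. For $(\lambda,q)\in U$, the integral curve $\tau\mapsto\bt(\tau\lambda,q)$, $0\le\tau\le1$, of $\sum_i\lambda_iX_i$ then projects to an integral curve of $\sum_{i\le k}\lambda_iY_i$. Thus $\pi(\bt(\lambda,q))=\bt(L\lambda,\pi(q))$, and $L\times\pi$ is a standard $\pi$-morphism.

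As $p$ varies, the open sets $Q_U(U)$ cover the units. By Lemma \ref{lem:basic} ii), it now suffices to check that $\mu_1\times\mu_2$ is standard whenever $\mu_1$ and $\mu_2$ are. A point $((\lambda_1,q_1),(\lambda_2,q_2))$ of $U_1\circ U_2$ is determined by $(\lambda_1,\lambda_2,q_2)$, since $q_1=\bt(\lambda_2,q_2)$. This identifies $U_1\circ U_2$ with an open subset of $\RR^{n_1+n_2}\times P$. Doing the same for $V_1\circ V_2$ turns $\mu_1\times\mu_2$ into $(L_1\oplus L_2)\times\pi$.

\medskip
\noindent{\bf Step 2:} \emph{Let $\mu\colon U\to V$ and $\mu'\colon U'\to V'$ be $\pi$-morphisms, with $\mu$ standard. If $[u]=[u']$, then $[\mu(u)]=[\mu'(u')]$.}

Take a local morphism $\nu$ with $\nu(u)=u'$, and a local section $\sigma$ of the submersion $\mu$ with $\sigma(\mu(u))=u$:
\[\begin{tikzcd}
U \ar[r,"\nu"] \ar[d,"\mu"] & U' \ar[d,"\mu'"]\\
V \ar[u,bend left,"\sigma"] \ar[r,dashed] & V'
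\end{tikzcd}\]
The map $\mu'\circ\nu\circ\sigma$ sends $\mu(u)$ to $\mu'(u')$. It is a local morphism, because
$$\bs\circ\mu'\circ\nu\circ\sigma=\pi\circ\bs\circ\nu\circ\sigma=\pi\circ\bs\circ\sigma=\bs\circ\mu\circ\sigma=\bs,$$
and likewise for $\bt$.

\medskip
\noindent{\bf Step 3:} \emph{There is a unique map $\Xi$ satisfying \eqref{eq:Xi}, and it is a groupoid morphism covering $\pi$.}

By Steps 1 and 2, eq.~\eqref{eq:Xi} for standard $\mu$ defines exactly one map $\Xi$, and this map satisfies \eqref{eq:Xi} for all $\pi$-morphisms. It covers $\pi$ because $\pi$-morphisms do. Applying \eqref{eq:Xi} to $\mu_1\times\mu_2$ gives
$$\Xi([u_1]\circ[u_2])=[(\mu_1(u_1),\mu_2(u_2))]=\Xi([u_1])\circ\Xi([u_2]).$$

\medskip
\noindent{\bf Step 4:} \emph{$\Xi$ and $\Xi_{\bs}$ are continuous and open.}

For a standard $\mu\colon U\to V$ we have
$$\Xi\circ Q_U=Q_V\circ\mu,\qquad \Xi_{\bs}\circ Q_U=(Q_V\times\Id_P)\circ(\mu,\bs).$$
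The maps $Q_U$ are continuous and open, and their images cover $\Ho(\cF)$ by Step 1. So it suffices that the two right-hand sides be continuous and open. For the first, this holds because $Q_V$ and $\mu$ are. For the second, view $V\times_MP$ as an open subset of $\RR^k\times P$. Then $(\mu,\bs)=L\times\Id_P$, which is continuous and open. So is $Q_V\times\Id_P\colon V\times_MP\to\Ho(\cF_M)\times_MP$, being a base change of $Q_V$.

\medskip
This proves i) and ii). The image of $\Xi$ is open, and it contains all units because $\pi$ is surjective. Lemma \ref{lem:basic} ii), applied to $\Ho(\cF_M)$, gives iii).
\end{proof}

\end{document}
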